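\documentclass[10pt,reqno]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ac}{\mathfrak{a}^\star_{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Points of continuity of the admissible Mackey-Higson bijection}
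\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mackey-Higson bijection matches the admissible dual of a real reductive group $G$ with that of its Cartan motion group $G_0$. Afgoustidis and Aubert proved that it is continuous on the tempered dual, and asked what happens on the whole admissible dual. For every $G$, we find the exact set of points where the bijection is continuous in the Fell topologies, and we do the same for its inverse. We also show that no bijection between the two admissible duals is continuous, unless $G$ and $G_0$ are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a real reductive group, by which we mean the real points of a connected reductive algebraic group over $\R$. Choose a maximal compact subgroup $K$, with Cartan decomposition $\g=\ka\oplus\pe$, and let $G_0=K\ltimes\pe$ be the Cartan motion group. We denote the admissible duals by $\Pi(G)$ and $\Pi(G_0)$. They contain the tempered dual $\widetilde G$ and the unitary dual $\widehat{G_0}$.

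Following Mackey \cite{Mackey} and Higson \cite{Higson}, Afgoustidis \cite{AMackey} constructed a bijection
\[\M:\Pi(G)\to\Pi(G_0)\]
which preserves lowest $K$-types and carries $\widetilde G$ onto $\widehat{G_0}$. Afgoustidis and Aubert \cite{AA} proved that $\M:\widetilde G\to\widehat{G_0}$ is continuous, and that its inverse is not unless $G\simeq G_0$. The map is a homeomorphism on the tempered representations with a given set of lowest $K$-types \cite{AKasparov}, and even on each connected component of $\widetilde G$, by a theorem of Afgoustidis and Clare \cite{AC}. Beyond the tempered dual, Gaudillot-Estrada \cite{GE} has recently shown that $\M$ is a homeomorphism for the Jacobson topologies once the length of the lowest $K$-types is fixed.

The introduction of \cite{AA} raises the possibility that $\M$ is continuous on all of $\Pi(G)$ for the Fell topologies. This already fails for $\mathrm{SL}(2,\R)$. The spherical principal series tends, at its first reducibility point, to the trivial representation and to two discrete series, whereas its image has a single limit. The real problem is therefore to say where $\M$ is continuous. This depends on how the homeomorphic pieces are glued together, and we solve it for every $G$.

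Each $\pi\in\Pi(G)$ is a Langlands subquotient $J_\mu(\sigma,\nu)$. Here $\sigma$ is a discrete series of a Levi subgroup, $\nu=\nu(\pi)$ is the continuous parameter, and $\mu$ is a lowest $K$-type (see \S\ref{sec:param}). The representations with a given $\sigma$ form a \emph{block}, which we call \emph{minimal} if the Levi subgroup is minimal. We use the same words for their images in $\Pi(G_0)$.

\begin{theo}\label{main}
Give $\Pi(G)$ and $\Pi(G_0)$ their Fell topologies.
\begin{enumerate}[(a)]
\item \emph{(Theorem \ref{twothree}.)} The restriction of $\M$ to a subset of $\Pi(G)$ is continuous if and only if the function $\pi\mapsto\|\re\nu(\pi)\|$ is continuous on that subset. On each block, $\M$ is a homeomorphism onto its image.
\item \emph{(Proposition \ref{boundary}, Theorems \ref{reduction} and \ref{rankone}.)} Both $\M$ and $\M^{-1}$ are discontinuous at every point of a nonminimal block. For a minimal block, with $\sigma$ and $\mu$ fixed, there are explicit finite sets $F_\alpha\subset\R$, indexed by the indivisible restricted roots, such that
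\begin{align*}
\M\text{ is continuous at }J_\mu(\sigma,\nu)&\iff \sca\nu\alpha\notin F_\alpha\text{ for all }\alpha,\\
\M^{-1}\text{ is continuous at }\M(J_\mu(\sigma,\nu))&\iff \sca\nu\alpha\neq0\text{ whenever }F_\alpha\neq\emptyset.
\end{align*}
\item \emph{(Theorem \ref{none}.)} If $G$ and $G_0$ are not isomorphic, there is no continuous bijection from $\Pi(G)$ to $\Pi(G_0)$, and none from $\Pi(G_0)$ to $\Pi(G)$.
\end{enumerate}
\end{theo}

The tempered dual is the zero set of $\|\re\nu\|$, so (a) contains the continuity theorem of \cite{AA}. The second sentence of (a) is the admissible version of the theorem of \cite{AC}, and a Fell counterpart of that of \cite{GE}. The main result is (b). It says that the discontinuities of $\M$ in a minimal block form a finite arrangement of affine hyperplanes, and that those of $\M^{-1}$ are found by moving each hyperplane to the origin. It also gives the exact points of continuity of $\M^{-1}:\widehat{G_0}\to\widetilde G$ (Remark \ref{tempered}).

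Here are two cases of the formula for $F_\alpha$. If $G$ is split, every $F_\alpha$ is empty. If $G$ is complex and $m$ is the weight of $\sigma$ on the diagonal circle of the $\mathrm{SL}(2,\C)$ attached to $\alpha$, then the excluded values of $2\sca\nu\alpha/\sca\alpha\alpha$ are the integers $j\equiv m\pmod 2$ with $|j|<|m|$.

After recalling the parameters in \S\ref{sec:param}, we show in \S\ref{sec:top} that $\M$ is discontinuous at $\pi$ exactly when $\pi$ occurs in a principal series attached to another block. Composition series are governed by Kazhdan-Lusztig-Vogan polynomials, but this particular question reduces to real rank one (\S\ref{sec:red}). The reason is that the discontinuity locus has pure codimension one. We deduce this from the freeness theorem of Kostant and Rallis \cite{KR}, by an argument in the spirit of Hartshorne's connectedness theorem \cite{Hartshorne}. We compute $F_\alpha$ in \S\ref{sec:one} and prove (c) in \S\ref{sec:none}.

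\section{Parameters for the admissible duals}\label{sec:param}

\subsection{Langlands parameters and lowest $K$-types}

Fix a maximal abelian subspace $\fa$ of $\pe$, of dimension $r$, and put $A=\exp\fa$ and $M=Z_K(\fa)$. Let $\Sigma$ be the set of indivisible roots of $(\g,\fa)$, and $W$ the Weyl group. We use an invariant form on $\g$, positive on $\pe$, to extend linear forms by zero on orthogonal complements. For $\nu\in\ac$, let $L_\nu$ and $K_\nu$ be its centralizers in $G$ and $K$. We call $\nu$ \emph{regular} if $L_\nu=MA$. A superscript $L$ will mean that $G$ has been replaced by a Levi subgroup $L$.

A \emph{discrete pair} $(L,\sigma)$ consists of a Levi subgroup $L\supset MA$ and a relative discrete series $\sigma$ of $L$ which is trivial on the split component $A_L$. For $\nu\in\fa^\star_{L,\C}\subset\ac$, let $I(\sigma,\nu)$ be parabolically induced from $\sigma\otimes e^\nu$. Its composition factors depend only on the conjugacy class of $(L,\sigma,\nu)$, and its set $\cC_\sigma$ of lowest $K$-types does not depend on $\nu$. We reserve the name \emph{principal series} for the case $L=MA$, in which $\sigma\in\widehat M$.

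We shall use the following facts. For (V1)--(V3), see \cite{Vogan79}, \cite[\S\S6.5--6.6]{Vogan81} and \cite[IV.4]{BW}. Fact (V4) is the reduction to real infinitesimal character; see \cite{SV}, \cite[\S3]{Vogan00} and the proof of \cite[Theorem 16.10]{Knapp}.

\begin{enumerate}
\item[(V1)] Nonconjugate discrete pairs have disjoint sets $\cC_\sigma$. Each $\mu\in\cC_\sigma$ has multiplicity one in $I(\sigma,\nu)$; we write $J_\mu(\sigma,\nu)$ for the composition factor containing it.
\item[(V2)] The $J_\mu(\sigma,\nu)$, $\mu\in\cC_\sigma$, are the Langlands subquotients of $I(\sigma,\nu)$. Every $\pi\in\Pi(G)$ has this form, and determines $(L,\sigma,\nu)$ up to conjugacy. We write $\nu(\pi)$ for the class of $\nu$ in $\ac/W$.
\item[(V3)] Any other composition factor $\pi$ of $I(\sigma,\nu)$ satisfies $\|\re\nu(\pi)\|<\|\re\nu\|$.
\item[(V4)] If $\xi=\im\nu$, parabolic induction takes each Langlands subquotient of $I^{L_\xi}(\sigma,\nu)$ to an irreducible representation, which is a Langlands subquotient of $I(\sigma,\nu)$.
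\end{enumerate}

The \emph{block} of $\sigma$ is the set of all $J_\mu(\sigma,\nu)$. It consists of the irreducible representations whose lowest $K$-types belong to $\cC_\sigma$.

\subsection{Mackey parameters and the bijection}

For $\nu\in\ac$ and $\tau\in\widehat{K_\nu}$, set $\bM_0(\nu,\tau)=\Ind_{K_\nu\ltimes\pe}^{G_0}(\tau\otimes e^\nu)$. By \cite{CD}, this identifies $\Pi(G_0)$ with the set of $W$-orbits of pairs $(\nu,\tau)$.

Let $\mathbf V_{L_\nu}(\tau)$ be the irreducible tempered representation of $L_\nu$ with real infinitesimal character and lowest $K_\nu$-type $\tau$. Let $S(\nu,\tau)$ be parabolically induced from $\mathbf V_{L_\nu}(\tau)\otimes e^\nu$. It has a single Langlands subquotient $\bM(\nu,\tau)$, and the bijection of \cite[\S5]{AMackey} is
\[\M:\bM(\nu,\tau)\longmapsto\bM_0(\nu,\tau).\]
Furthermore,
\begin{equation}\label{lkt}
S(\nu,\tau)\text{ and }\bM_0(\nu,\tau)\text{ have the same lowest $K$-types.}
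\end{equation}
This is \cite[Proposition 4.1]{AMackey} for imaginary $\nu$. It then holds for all $\nu$, since the restrictions to $K$ depend only on $L_\nu$ and $\tau$.

Given a discrete pair $(L,\sigma)$, let $\tau_\sigma$ be the lowest $(K\cap L)$-type of $\sigma$, and define
\begin{equation}\label{izero}
I_0(\sigma,\nu)=\Ind_{(K\cap L)\ltimes\pe}^{G_0}(\tau_\sigma\otimes e^\nu)=\bigoplus_{\tau\in\widehat{K_\nu}}[\tau:\tau_\sigma]\,\bM_0(\nu,\tau).
\end{equation}
Applying \eqref{lkt} to a $\nu$ with $L_\nu=L$, we see that the set of lowest $K$-types of $I_0(\sigma,\nu)$ is $\cC_\sigma$. They have multiplicity one, because $I_0(\sigma,\nu)|_K\subset I(\sigma,\nu)|_K$. Hence each $\mu\in\cC_\sigma$ contains a unique $K_\nu$-type $\mu_\nu$ which contains $\tau_\sigma$, and
\[J^0_\mu(\sigma,\nu)=\bM_0(\nu,\mu_\nu)\]
is the summand of $I_0(\sigma,\nu)$ that contains $\mu$.

\begin{lemm}\label{match}
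The representation $\mu_\nu$ belongs to $\cC^{L_\nu}_\sigma$, and $\M(J_\mu(\sigma,\nu))=J^0_\mu(\sigma,\nu)$.
\end{lemm}

\begin{proof}
The representation $I^{L_\nu}(\sigma,0)$ is the sum of the $\mathbf V_{L_\nu}(\tau)$, $\tau\in\cC_\sigma^{L_\nu}$. By induction in stages and (V2), we have $J_\mu(\sigma,\nu)=\bM(\nu,\tau)$ for one such $\tau$, and $\mu$ is a lowest $K$-type of $S(\nu,\tau)$. By \eqref{lkt}, $\mu$ contains $\tau$. Since $\tau$ occurs in $I_0^{L_\nu}(\sigma,0)$, it contains $\tau_\sigma$. So $\tau=\mu_\nu$.
\end{proof}

\section{Topology of the admissible duals}\label{sec:top}

In this section $\Gamma$ is $G$ or $G_0$. In statements about $\Gamma$, the symbols $I$ and $J_\mu$ stand for $I_0$ and $J^0_\mu$ when $\Gamma=G_0$.

\subsection{Limits of sequences}

For $\pi\in\Pi(\Gamma)$, let $\mathcal A(\pi)$ be the span of its $K$-finite matrix coefficients. Give $C(\Gamma)$ the metrizable topology of uniform convergence on compact sets. In the \emph{Fell topology} (see \cite{Fell}), $\pi$ is adherent to a subset $X$ when $\mathcal A(\pi)$ lies in the closure of $\bigcup_{\pi'\in X}\mathcal A(\pi')$.

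Given a sequence $(\pi_n)$, the limits of sequences $c_n\in\mathcal A(\pi_n)$ form a closed subspace stable under left and right translations. If it contains one nonzero element of $\mathcal A(\pi)$, it contains them all, and this happens exactly when $\pi_n\to\pi$. It follows that closures, and continuity at a point, can be tested on sequences.

The next lemma is a nonunitary form of familiar results; compare \cite{Baggett,Fell,VoganIso}.

\begin{lemm}\label{limits}
\begin{enumerate}[(a)]
\item If $\nu_n\to\nu$, then $J_\mu(\sigma,\nu_n)\to J_\mu(\sigma,\nu)$ in $\Pi(\Gamma)$. If the $I(\sigma,\nu_n)$ are irreducible, they converge to every irreducible subquotient of $I(\sigma,\nu)$.
\item Suppose $\pi_n\to\pi$ in $\Pi(\Gamma)$. Then each $K$-type of $\pi$ occurs in $\pi_n$ for large $n$, and the infinitesimal characters converge. Some subsequence has the form $J_{\mu'}(\sigma',\nu_n)$, where $\nu_n\to\nu'$ and $\pi$ is a subquotient of $I(\sigma',\nu')$.
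\end{enumerate}
\end{lemm}

\begin{proof}
(a) In the compact picture, the matrix coefficients of $I(\sigma,\nu)$ depend continuously on $\nu$. They include the coefficients of all subquotients. By multiplicity one, the diagonal coefficient of a unit vector of type $\mu$ is a nonzero coefficient of $J_\mu(\sigma,\nu)$.

(b) Projection onto a $K$-isotypic component is continuous on $C(\Gamma)$, which gives the first claim. Let $c_n\to c\ne0$, with $c_n\in\mathcal A(\pi_n)$ and $c\in\mathcal A(\pi)$. Let $z$ belong to the center $Z(\g)$ of $U(\g_\C)$ if $\Gamma=G$, or to $S(\pe_\C)^K$ if $\Gamma=G_0$. Then $zc_n\to zc$ as distributions, so $\pi_n(z)\to\pi(z)$.

Fix a $K$-type $\mu$ of $\pi$. For large $n$, the lowest $K$-types of $\pi_n$ are no longer than $\mu$, so they lie in a finite set. We may thus assume that $\pi_n=J_{\mu'}(\sigma',\nu_n)$. The infinitesimal character is a proper function of $\nu_n$, so we may assume that $\nu_n\to\nu'$.

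Suppose $\pi$ is not a subquotient of $I(\sigma',\nu')$. Only finitely many irreducible subquotients contain $\mu$. By linear independence of matrix coefficients, there is an $f\in C_c(\Gamma)$, of type $\mu$ on both sides, which kills them all and acts as the identity on the $\mu$-isotypic space of $\pi$. Let $p_n$ be the characteristic polynomial of $f$ on the $\mu$-isotypic space of $I(\sigma',\nu_n)$. Since $f$ acts nilpotently on $I(\sigma',\nu')$, we have $p_n(t)\to t^d$ for some $d$. The element $fp_n(f)$ of the convolution algebra integrates to zero against $\mathcal A(\pi_n)$. In the limit we get $\pi(f)^{d+1}=0$, a contradiction.
\end{proof}

By (b) and \eqref{izero}, the map $\Pi(G_0)\to\ac/W$ which sends $\bM_0(\nu,\tau)$ to $\nu$ is continuous.

\subsection{Comparison of the two topologies}

\begin{theo}\label{twothree}
For $\pi_n$ and $\pi$ in $\Pi(G)$, any two of the following conditions imply the third:
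\begin{enumerate}[(i)]
\item $\pi_n\to\pi$;
\item $\M(\pi_n)\to\M(\pi)$;
\item $\pi_n$ lies in the block of $\pi$ for large $n$.
\end{enumerate}
When (i) holds, (iii) is equivalent to $\|\re\nu(\pi_n)\|\to\|\re\nu(\pi)\|$.
\end{theo}

\begin{proof}
The hypotheses pass to subsequences, so it is enough to obtain each conclusion along some subsequence. Let $\mu$ be a lowest $K$-type of $\pi$. Assume (i), and pass to the subsequence of Lemma \ref{limits}(b), with $\mu$ occurring in every $\pi_n$. By (V2) and (V3), $\pi$ lies in the block of $\sigma'$ if and only if $\|\re\nu(\pi)\|=\|\re\nu'\|$. This proves the last assertion. Since (ii) implies $\nu(\pi_n)\to\nu(\pi)$, it also shows that (i) and (ii) imply (iii).

If (i) and (iii) hold, then $\mu\in\cC_{\sigma'}$. Hence $\pi_n=J_\mu(\sigma',\nu_n)$ and $\pi=J_\mu(\sigma',\nu')$, and (ii) follows from Lemmas \ref{match} and \ref{limits}(a). Exchanging $G$ and $G_0$ in this argument shows that (ii) and (iii) imply (i).
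\end{proof}

This proves Theorem \ref{main}(a).

\subsection{Boundary points}

We say that $\pi\in\Pi(\Gamma)$ is a \emph{boundary point} if it is not interior to its block.

\begin{prop}\label{boundary}
For $\pi\in\Pi(\Gamma)$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\M$ (if $\Gamma=G$) or $\M^{-1}$ (if $\Gamma=G_0$) is discontinuous at $\pi$;
\item $\pi$ is a boundary point;
\item $\pi$ is a subquotient of a principal series $I(\sigma',\nu')$, and is not in the block of $\sigma'$.
\end{enumerate}
They hold at every point of a nonminimal block. For $\Gamma=G$, the last condition in (3) amounts to $\|\re\nu'\|>\|\re\nu(\pi)\|$.
\end{prop}

\begin{proof}
Theorem \ref{twothree} shows that (1) and (2) are equivalent. A principal series is irreducible when $\im\nu'$ is regular, by (V4) and \eqref{izero}. So (3) implies (2), by Lemma \ref{limits}(a).

For any discrete pair, all the irreducible subquotients of $I(\sigma'',\nu'')$ occur in one principal series $I(\sigma',\nu')$. This follows from the subquotient theorem for $\sigma''$ if $\Gamma=G$, and from Frobenius reciprocity for $\tau_{\sigma''}$ if $\Gamma=G_0$. In particular (3) holds on nonminimal blocks. If (2) holds, Lemma \ref{limits}(b) places $\pi$ in some $I(\sigma'',\nu'')$, with $\pi$ outside the block of $\sigma''$. All $K$-types of $\pi$ are then strictly longer than those of $\cC_{\sigma''}$, which occur in $I(\sigma',\nu')$. So $\pi$ is not in the block of $\sigma'$. The last assertion follows from (V2) and (V3).
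\end{proof}

\begin{rema}\label{tempered}
Convergence of unitary representations in the usual Fell topology implies convergence in the above sense. For imaginary parameters, the convergence in Lemma \ref{limits}(a) holds in the usual topology. So the proof of Theorem \ref{twothree} applies to $\widetilde G$ and $\widehat{G_0}$ with their usual topologies. If $\pi\in\widehat{G_0}$ satisfies (3), then $\nu'$ is imaginary and is a limit of regular imaginary parameters. Therefore $\M^{-1}:\widehat{G_0}\to\widetilde G$ is discontinuous exactly at the unitary boundary points.
\end{rema}

\section{Reduction to real rank one}\label{sec:red}

From now on, fix $\sigma\in\widehat M$ and $\mu\in\cC_\sigma$. Let $D$ (resp.\ $D_0$) be the set of $\nu\in\ac$ for which $J_\mu(\sigma,\nu)$ (resp.\ $J_\mu^0(\sigma,\nu)$) is a boundary point.

If $L=L_\xi$ is a Levi subgroup, put $\mu_L=\mu_\xi$. By Lemma \ref{match}, we can form the set $D$ for the triple $(L,\sigma,\mu_L)$; call it $D^L$. For $\alpha\in\Sigma$, let $L_\alpha$ be the centralizer of $\ker\alpha$, and write $D^\alpha=D^{L_\alpha}$. Twisting by characters of $L_\alpha$ shows that
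\[D^\alpha=\{\nu:\sca\nu\alpha\in F_\alpha\}\]
for some subset $F_\alpha$ of $\C$. These are the sets in Theorem \ref{main}(b).

\begin{theo}\label{reduction}
Each $F_\alpha$ is a finite subset of $\R$, and
\[D=\bigcup_{\alpha\in\Sigma}D^\alpha,\qquad D_0=\bigcup_{\alpha\,:\,F_\alpha\neq\emptyset}\{\nu:\sca\nu\alpha=0\}.\]
\end{theo}

\subsection{Passage to Levi subgroups}

\begin{lemm}\label{levi}
We have $D^L\subset D$ for every $L$. If $\nu\in D$ and $L=L_{\im\nu}$, then $\nu\in D^L$.
\end{lemm}

\begin{proof}
The representation induced from $J^L_{\mu_L}(\sigma,\nu)$ contains $\mu$, so it has $J_\mu(\sigma,\nu)$ as a factor. If $\nu\in D^L$, then $J^L_{\mu_L}(\sigma,\nu)$ occurs in some $I^L(\sigma',\nu')$ with $\|\re\nu'\|>\|\re\nu\|$. Hence $J_\mu(\sigma,\nu)$ occurs in $I(\sigma',\nu')$, and $\nu\in D$.

Conversely, let $J_\mu(\sigma,\nu)=\bM(\nu,\mu_\nu)$ occur in a principal series $I(\sigma',\nu')$ with $\sigma'\notin W\sigma$. Put $L'=L_{\im\nu'}$. Every factor $\bM^{L'}(\chi,\tau)$ of $I^{L'}(\sigma',\nu')$ satisfies $\im\chi=\im\nu'$. Indeed, both represent the imaginary part of its infinitesimal character, and $\im\nu'$ is central for $L'$. By (V4), this factor induces to $\bM(\chi,\tau)$. So one of these pairs $(\chi,\tau)$ is $W$-conjugate to $(\nu,\mu_\nu)$, and after conjugating $(\sigma',\nu')$ we may assume it equals $(\nu,\mu_\nu)$. Then $L'=L$, and $\bM^L(\nu,\mu_\nu)=J^L_{\mu_L}(\sigma,\nu)$ occurs in $I^L(\sigma',\nu')$. Thus $\nu\in D^L$.
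\end{proof}

This lemma says nothing about real $\nu$. We shall get around that by showing that $\nu$ can be moved inside $D$ along a whole hypersurface.

\subsection{The algebra attached to a $K$-type}

Let $R$ be the opposite of the endomorphism algebra of the $(\g,K)$-module $U(\g_\C)\otimes_{U(\ka_\C)}V_\mu$. It acts on $\Hom_K(V_\mu,X)$ for every $(\g,K)$-module $X$. This functor is exact, and takes the irreducible modules containing $\mu$ to pairwise inequivalent simple $R$-modules (see \cite{Lepowsky} and \cite[\S3.5]{Wallach}). Filtering by degree, we have
\[\operatorname{gr}R=(S(\pe_\C)\otimes\End V_\mu)^K.\]
By \cite{KR}, this is a free module of finite rank over the polynomial ring $S(\pe_\C)^K\simeq S(\fa_\C)^W$. That ring is finite over the subring generated by the symbols of $Z(\g)$. So we can choose $z_1,\dots,z_r\in Z(\g)$ whose symbols form a homogeneous system of parameters of $S(\fa_\C)^W$. Then
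\begin{equation}\label{free}
R\text{ is free of finite rank over the central polynomial subalgebra }P=\C[z_1,\dots,z_r].
\end{equation}

For each constituent $\sigma'$ of $\mu|_M$, the action on $\Hom_K(V_\mu,I(\sigma',\nu))=\Hom_M(V_\mu,V_{\sigma'})$ defines a homomorphism
\[\phi_{\sigma'}:R\to\C[\ac]\otimes\End\big(\Hom_M(V_\mu,V_{\sigma'})\big).\]
It embeds $P$ in $\C[\ac]$, and the latter is finite over the image. If $u\in R$ has degree $d$, the Iwasawa decomposition shows that $\phi_{\sigma'}(u)$ has degree at most $d$, and that its part of degree $d$ is given by the restriction to $\fa^\star$ of the symbol of $u$. The symbol is a $K$-equivariant map $\pe^\star\to\End V_\mu$, and $K\fa^\star=\pe^\star$. Therefore
\begin{equation}\label{degree}
\text{if $u\ne0$ has degree $d$, then some $\phi_{\sigma'}(u)$ is nonzero of degree $d$.}
\end{equation}

Write $\phi=\phi_\sigma:R\to\C[\ac]$; this is the generalized Harish-Chandra homomorphism studied in \cite{Delorme}. Put
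\[B=\phi(R),\qquad N=\bigcap_{\sigma'\notin W\sigma}\ker\phi_{\sigma'},\]
with $N=R$ if there is no such $\sigma'$. The $P$-module $R/N$ is torsion-free. Since $\phi_{w\sigma}(u)(w\nu)=\phi(u)(\nu)$, property \eqref{degree} shows that $\phi$ is injective on $N$.

\begin{lemm}\label{zeros}
The set $D$ is the zero set of $\phi(N)$. It is empty if and only if all constituents of $\mu|_M$ belong to $W\sigma$.
\end{lemm}

\begin{proof}
The simple $R$-module attached to $J_\mu(\sigma,\nu)$ is the character $\chi:u\mapsto\phi(u)(\nu)$. By Proposition \ref{boundary}, $\nu\in D$ if and only if $\chi$ is a subquotient of some $\phi_{\sigma'}(\cdot)(\nu')$ with $\sigma'\notin W\sigma$. This implies $\chi(N)=0$.

Conversely, assume $\chi(N)=0$. The $R$-module
\[E=\bigoplus_{\sigma'\notin W\sigma}\C[\ac]\otimes\Hom_M(V_\mu,V_{\sigma'})\]
is finite over $P$ and has annihilator $N$. Put $\mathfrak m=P\cap\ker\chi$. The finite-dimensional module $E/\mathfrak mE$ is filtered by modules $\phi_{\sigma'}(\cdot)(\nu')$. If $\chi$ were not one of its subquotients, there would be a $u\in R$ with $\chi(u)=1$ and $uE\subset\mathfrak mE$. The Cayley-Hamilton theorem would give $u^k+a_1u^{k-1}+\dots+a_k\in N$ with $a_i\in\mathfrak m$. Applying $\chi$ would give $1=0$. So $\nu\in D$.

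The map $\ac\to\operatorname{Spec}B$ is finite, and surjective on closed points. If $D$ is empty, it follows that $\phi(u)=1$ for some $u\in N$. All the $\phi_{\sigma'}(u)$ are then constant. By \eqref{degree}, $u$ has degree zero, so $u=1$. Thus $N=R$, and $\mu|_M$ has no constituent outside $W\sigma$. The converse is clear.
\end{proof}

\begin{lemm}\label{purity}
Every irreducible component of $D$ has dimension at least $r-1$.
\end{lemm}

\begin{proof}
By (V2), the fibres of the finite map $\ac\to\operatorname{Spec}B$ are the orbits of the stabilizer $W_\sigma$, and $D$ is $W_\sigma$-stable. So it is enough to prove that $\dim B/\mathfrak q\geq r-1$ for each prime $\mathfrak q$ of $B$ which is minimal over $\phi(N)$.

Such a prime is associated to $B/\phi(N)$, so there is a $b\in B\setminus\phi(N)$ with $\mathfrak qb\subset\phi(N)$. Suppose $\dim B/\mathfrak q\le r-2$. Then $\mathfrak q\cap P$ has height at least two, and contains two nonzero coprime polynomials $a_1,a_2$. Write $a_ib=\phi(u_i)$ with $u_i\in N$. As $\phi$ is injective on $N$, we have $a_2u_1=a_1u_2$. By \eqref{free}, $u_1=a_1u$ for some $u\in R$. Now $u\in N$ because $R/N$ is torsion-free, and $b=\phi(u)$ because $B$ is a domain. This contradicts the choice of $b$.
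\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

Let $H$ be one of the finitely many irreducible components of $D$. Since $D^{MA}$ is empty, Lemma \ref{levi} shows that $\im\nu$ is never regular on $H$. So for some $\alpha$, the holomorphic function $\sca\cdot\alpha$ is real on a nonempty open subset of the smooth locus of $H$. It is therefore a real constant $c$ on $H$. By Lemma \ref{purity}, $H$ is the whole hyperplane $\sca\nu\alpha=c$.

This hyperplane contains a point $\nu$ with $L_{\im\nu}=L_\alpha$. By Lemma \ref{levi}, that point lies in $D^\alpha$, so $H\subset D^\alpha$. As $D^\alpha\subset D$, we obtain the first formula. The same argument, applied to $L_\alpha$, shows that $F_\alpha$ is finite and real.

By \eqref{izero} and Proposition \ref{boundary}, $\nu\in D_0$ if and only if $\mu_\nu|_M$ has a constituent outside $W\sigma$. If a constituent $\sigma'$ of $\mu_\nu|_M$ lies in $W\sigma$, then $\mu\in\cC_{\sigma'}$, and Lemma \ref{match} gives $\mu_\nu\in\cC^{L_\nu}_{\sigma'}$. By (V1), $\sigma'$ is then conjugate to $\sigma$ under the Weyl group of $L_\nu$. We may therefore apply Lemma \ref{zeros} to $L_\nu$, and we find that $\nu\in D_0$ if and only if $D^{L_\nu}\neq\emptyset$. The first formula, applied to $L_\nu$, says that $D^{L_\nu}$ is the union of the $D^\alpha$ with $\sca\nu\alpha=0$. This proves the second formula. \qed

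\section{Groups of real rank one}\label{sec:one}

\subsection{Statement of the criterion}

It remains to compute $F_\alpha$. Let $\g_1$ be the noncompact simple ideal in the Lie algebra of $L_\alpha$. Let $G_1$ be the corresponding analytic subgroup of the simply connected group with Lie algebra $\g_{1,\C}$. The image $L'$ of $G_1\times Z_{L_\alpha}(\g_1)$ in $L_\alpha$ is normal of finite index, and $L_\alpha=ML'$.

Let $\pi=J^{L_\alpha}_{\mu_{L_\alpha}}(\sigma,\nu)$, and let $\pi_1\boxtimes\eta$ be an irreducible summand of $\pi|_{L'}$. Then $\pi_1$ is a Langlands subquotient of $I^{G_1}(\sigma_1,\nu_1)$, where $\sigma_1$ is a constituent of $\sigma$ and $\nu_1$ is the restriction of $\nu$. Moreover $\pi$ is a summand of $\Ind_{L'}^{L_\alpha}(\pi_1\boxtimes\eta)$. Restriction and induction between $L'$ and $L_\alpha$ are exact, and take a principal series to a sum of principal series with the same continuous parameter. By the last assertion of Proposition \ref{boundary}, $\pi$ is a boundary point if and only if $\pi_1$ is.

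We may thus assume $G=G_1$. For $\mathrm{SL}(2,\R)$, the set $D$ is empty by Lemma \ref{zeros}. In all other cases $M$ is connected. Let $\mathfrak t$ be a Cartan subalgebra of its Lie algebra, and $\lambda\in i\mathfrak t^\star$ the infinitesimal character of $\sigma$. Put $\gamma=\lambda+\nu$. In the rest of this section, \emph{roots} are those of $(\mathfrak t\oplus\fa)_\C$ in $\g_\C$. A root is \emph{singular} if it is orthogonal to $\gamma$, and \emph{real} if it vanishes on $\mathfrak t$. Two orthogonal roots are \emph{strongly orthogonal} if their sum is not a root.

\begin{theo}\label{rankone}
Suppose $G=G_1$ is not $\mathrm{SL}(2,\R)$. Then $\nu\in D$ if and only if $\gamma$ is integral and one of the following holds.
\begin{enumerate}[(a)]
\item $\nu\neq0$, and there is a root $\beta$, strongly orthogonal to all singular roots, with $\sca\gamma\beta>0>\sca\nu\beta$.
\item $\nu=0$, every singular root is real, and $J_\mu(\sigma,0)$ is none of the following: a representation of $\mathrm{Spin}(2n,1)$; a holomorphic or antiholomorphic limit of discrete series of $\mathrm{SU}(n,1)$; a quaternionic limit of discrete series of $\mathrm{Sp}(n,1)$.
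\end{enumerate}
\end{theo}

Composition series in real rank one are known; see \cite{Hirai,BK,Collingwood}. We shall not need the full tables, and derive the criterion from a few rules of coherent continuation. The passage to roots orthogonal to the singular ones recalls the reduction of Enright and Shelton \cite{ES} for highest weight modules.

For these groups, a principal series with nonintegral infinitesimal character is irreducible.\footnote{By \cite[Theorem 1.1]{SV}, reducibility requires a real root satisfying the parity condition, or an integral complex root. In the first case, a Cayley transform shows that $\gamma$ comes from a character of a compact Cartan subgroup, so it is integral. In the second, note that $\gamma$ is integral on the part of the coroot lattice lying in $\mathfrak t_\C$, and that this part together with any complex coroot generates the lattice.} So we assume from now on that $\gamma$ is integral.

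\subsection{Orthogonal groups}

Write $\gamma=(\lambda_1,\dots,\lambda_m;\nu)$ in the usual coordinates. The $|\lambda_i|$ are strictly decreasing, and they are nonzero in type $B$.

If $\gamma$ is singular, then $|\nu|$ is a repeated entry, or $\nu=0$ in type $B$. All principal series with this infinitesimal character have the same $|\nu|$, so $\nu\notin D$. Condition (b) fails. So does (a): if $\beta$ is orthogonal to the singular roots but not to $\nu$, then $\sca\gamma\beta=2\sca\nu\beta$.

If $\gamma$ is regular, every irreducible representation with infinitesimal character $\gamma$, except the finite-dimensional one, occurs in a principal series with larger $|\nu|$ \cite{Hirai,Collingwood}. So $\nu\in D$ if and only if $|\nu|<|\lambda_1|$. This is what (a) and (b) say in this case.

\subsection{Coherent continuation}

There remain $\mathrm{SU}(n,1)$ and $\mathrm{Sp}(n,1)$, with $n\ge2$, and $F_{4(-20)}$. Their root systems have types $A_n$, $C_{n+1}$ and $F_4$, and the real roots are short. Fix a positive system, with half-sum $\rho$, and let $\Psi$ be the set of positive short roots (all positive roots in type $A$). The letter $\alpha$ now denotes a simple root. We identify $-z$ with $z$ when we reflect an element $z$ of $\Psi$.

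Let $\Lambda$ be dominant integral, and let $S$ be the set of simple roots orthogonal to $\Lambda$. For $z\in\Psi$, let $I_\Lambda(z)$ be the class, in the Grothendieck group, of the principal series for which the pair formed by $\gamma$ and a real root is Weyl-conjugate to $(\Lambda,z)$. We set it equal to zero if some root is orthogonal to both $\Lambda$ and $z$. Its parameter $\|\nu\|$ is $\sca\Lambda z/\|z\|$. Write $I(z)=I_\rho(z)$.

The irreducible representations $J(x)$ with infinitesimal character $\rho$ are the Langlands quotients of the $I(x)$, $x\in\Psi$, and the discrete series, indexed by a set $\mathcal D$. In linear expressions, we read an element of $\mathcal D$ as $0$. Define a set $\mathsf A(x)$ of simple roots, and an element $\alpha x\in\Psi$ for each $\alpha\in\mathsf A(x)$, as follows.
\begin{itemize}
\item If $x\in\Psi$, then $\mathsf A(x)=\{\alpha:\sca\alpha x<0\}$ and $\alpha x=s_\alpha x$.
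\item If $x\in\mathcal D$, then $\mathsf A(x)$ is the set of noncompact simple roots for $x$, and $\alpha x=\alpha$.
\end{itemize}
Thus $\mathsf A(x)$ is the complement of the $\tau$-invariant. In our case, the theory of translation functors (\cite{SV}, \cite[Chapters 7--8]{Vogan81}, \cite{VoganIII}) gives the following.
\begin{enumerate}
\item[(T1)] Translation from $\rho$ to $\Lambda$ is exact, and takes $I(z)$ to $I_\Lambda(z)$. The image $J_\Lambda(x)$ of $J(x)$ is nonzero exactly when $S\subset\mathsf A(x)$. The nonzero images are the distinct irreducible representations with infinitesimal character $\Lambda$. For $x\in\Psi$, $J_\Lambda(x)$ is the Langlands quotient of $I_\Lambda(x)$, and $\sca\Lambda x>0$. For $x\in\mathcal D$, it is a discrete series or a limit of discrete series.
\item[(T2)] The wall-crossing functor $T_\alpha$ is exact. It takes $I(z)$ to $0$ if $z\perp\alpha$, and to $I(z)+I(s_\alpha z)$ otherwise.
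\item[(T3)] If $y=\alpha x$, then $J(x)$ occurs in $I(y)$, and $x,y$ are joined in the $W$-graph. Thus $J(y)$ occurs in $T_\alpha J(x)$, and $J(x)$ occurs in $T_{\alpha'}J(y)$ for each $\alpha'\in\mathsf A(y)\setminus\mathsf A(x)$.
\end{enumerate}

Let $O(x)$ be the set of $z\in\Psi$ such that $J(x)$ occurs in $I(z)$. If $S\subset\mathsf A(x)$, then (T1) and Proposition \ref{boundary} show that
\begin{equation}\label{test}
J_\Lambda(x)\text{ is a boundary point}\iff\sca\Lambda{z-x}>0\text{ for some }z\in O(x).
\end{equation}
Here we may also require $S\subset\mathsf A(z)$: replace $z$ by the label of the Langlands quotient of $I_\Lambda(z)$. For $y=\alpha x$, we have three rules.
\begin{enumerate}
\item[(R1)] $J(x)$ has the same multiplicity in $I(z)$ and in $I(s_\alpha z)$.
\item[(R2)] If $z\in O(x)$, then $z\not\perp\alpha$, and $z$ or $s_\alpha z$ belongs to $O(y)$.
\item[(R3)] If $z\in O(y)$ and $\alpha'\in\mathsf A(y)\setminus\mathsf A(x)$, then $z$ or $s_{\alpha'}z$ belongs to $O(x)$.
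\end{enumerate}
The first is (T1) with $S=\{\alpha\}$. The other two follow by applying $T_\alpha$ or $T_{\alpha'}$ to $I(z)$ and using (T2) and (T3).

Let us list the sets $\mathsf A(x)$. In types $A_n$ and $C_{n+1}$, put $\alpha_i=e_i-e_{i+1}$ for $1\le i\le n$, and add $\alpha_{n+1}=2e_{n+1}$ in type $C$. With $i<j$, and omitting simple roots that do not exist,
\begin{gather*}
\mathsf A(e_i-e_j)=\{\alpha_{i-1},\alpha_j\},\qquad \mathsf A(e_i+e_{i+1})=\{\alpha_{i-1}\},\\
\mathsf A(e_i+e_j)=\{\alpha_{i-1},\alpha_{j-1}\}\quad(j>i+1).
\end{gather*}
The discrete series are $d_1,\dots,d_{n+1}$, with $\mathsf A(d_i)=\{\alpha_{i-1},\alpha_i\}\cap\{\alpha_1,\dots,\alpha_n\}$. In type $A$, the holomorphic and antiholomorphic ones are $d_1$ and $d_{n+1}$. In type $C$, the quaternionic one is $d_1$.

In type $F_4$, let $\alpha_1,\alpha_2$ be long and $\alpha_3,\alpha_4$ short. There are three discrete series $d_3,d_4,d_{34}$, indexed by their sets $\mathsf A$. We write roots by their coordinates in the simple roots, and record $\mathsf A(x)$ by its indices:
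\[
\begin{array}{c|cccccccccccc}
x&0010&0110&0111&0121&0011&1121&0001&1111&1221&1110&1231&1232\\\hline
\mathsf A(x)&2,4&1,4&1,3&1&2&2&3&3&3&4&4&\emptyset
\end{array}
\]

Call $x$ \emph{exceptional} if it is $d_{n+1}$ or $e_i+e_{i+1}$ with $3\le i\le n$ in type $C$, or if it is one of $0011$, $0001$, $d_3$, $d_4$ in type $F_4$.

\begin{prop}\label{list}
Suppose $S\subset\mathsf A(x)$. Then $J_\Lambda(x)$ is a boundary point if and only if $S\ne\mathsf A(x)$ or $x$ is exceptional.
\end{prop}

\begin{proof}
If $\alpha\in\mathsf A(x)\setminus S$, then $z=\alpha x$ satisfies \eqref{test}. So we assume $S=\mathsf A(x)$.

\emph{Step 1: exceptional elements.} Here $S=\{\alpha\}$. Put $y=\alpha x$, and apply (R3) with the following data:
\[
\begin{array}{c|cccccc}
x&e_i+e_{i+1}&d_{n+1}&d_3&0011&0001&d_4\\\hline
y&e_{i-1}+e_{i+1}&e_n-e_{n+1}&0010&0111&0011&0001\\
\alpha'&\alpha_i&\alpha_{n+1}&\alpha_4&\alpha_1&\alpha_2&\alpha_3\\
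z&e_{i-2}+e_{i+1}&e_{n-1}-e_{n+1}&0110&0121&1121&1121\text{ or }1221
\end{array}
\]
In the first four columns, $z\in O(y)$ by (T3). The fourth column gives $1121\in O(0011)$, because $0121\perp\alpha_2$. This justifies the fifth column, which in turn justifies the sixth. In each case, both $z-x$ and $s_{\alpha'}z-x$ are sums of simple roots, not all equal to $\alpha$. So \eqref{test} holds.

\emph{Step 2: elements with no rival.} Call $z\in\Psi$ a \emph{rival} of $x$ if $\mathsf A(z)\supset\mathsf A(x)$ and $x-z$ is not a (possibly empty) sum of simple roots. If $x$ has no rival, the sentence after \eqref{test} shows that $J_\Lambda(x)$ is not a boundary point. By the lists above, a nonexceptional $x$ can have a rival only in the following cases:
\begin{itemize}
\item in type $A$: $d_1$ and $e_1-e_j$ with $j\le n$, and their images under the diagram automorphism;
\item in type $C$: $d_1$ and $e_i-e_j$ with $j\le n$; for $i\geq2$, the only rival is $e_i+e_{j+1}$;
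\item in type $F_4$: $1111$, whose only rival is $1221$, and $1110$, whose only rival is $1231$.
\end{itemize}

\emph{Step 3: the double bond.} In types $C$ and $F_4$ respectively, take
\begin{align*}
(x,y,y',y'')&=(e_1-e_n,\ e_1-e_{n+1},\ e_1+e_{n+1},\ e_1+e_n),&(\alpha,\alpha')&=(\alpha_n,\alpha_{n+1}),\\
(x,y,y',y'')&=(1111,\ 1121,\ 1221,\ 1231),&(\alpha,\alpha')&=(\alpha_3,\alpha_2).
\end{align*}
Then $y=\alpha x$, $y'=\alpha'y$ and $y''=\alpha y'$. By Step 2 and (V3), any $z\in O(y)$ satisfies $\sca{\Lambda'}{z-y}=0$ for every dominant integral $\Lambda'$ whose only singular simple root is $\alpha'$. Hence $O(y)=\{y,y'\}$. By (R1), $J(y)$ occurs exactly once in $T_\alpha I(y')=I(y')+I(y'')$.

By (T3), $J(y)$ occurs both in $T_\alpha J(y')$ and in $T_\alpha J(x)$. Since $J(y')$ is a factor of $I(y')$, it follows that $J(x)$ is not. Rules (R1) and (R2) now give $O(x)\subset\{x,y\}$. This settles $x=1111$. Since $1121\perp\alpha_4$, rule (R2) then gives $O(1110)\subset\{1110,1111\}$, and type $F_4$ is finished.

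\emph{Step 4: types $A$ and $C$.} We claim that
\begin{equation}\label{row}
O(e_1-e_j)\subset\{e_1-e_j,\ e_1-e_{j+1}\}\qquad(2\le j\le n).
\end{equation}
For $j=n$ in type $C$, this is Step 3. For $j=n$ in type $A$, it follows from (R2), because $O(e_1-e_{n+1})=\{e_1-e_{n+1}\}$ by (V3). Descending induction with (R2) gives the other cases, as $e_1-e_{j+2}\perp\alpha_j$. This settles $x=e_1-e_j$.

Next, (R2) with $\alpha=\alpha_{i-1}$ and induction on $i$ show that $O(e_i-e_j)$ contains only roots of the form $e_p-e_q$ when $j\le n$. This excludes the rival $e_i+e_{j+1}$.

Finally, by \eqref{row} and (R1), $J(e_1-e_2)$ occurs exactly once in $T_{\alpha_1}I(e_2-e_3)=I(e_2-e_3)+I(e_1-e_3)$. By (T3), it occurs in $T_{\alpha_1}J(d_1)$ and in $T_{\alpha_1}J(d_2)$, and $J(d_2)$ is a factor of $I(e_2-e_3)$. So $e_2-e_3\notin O(d_1)$. Rules (R1) and (R2) give $O(d_1)=\{\alpha_1\}$, which settles $d_1$. The remaining cases in type $A$ are symmetric.
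\end{proof}

\subsection{End of the proof of Theorem \ref{rankone}}

Write $J_\mu(\sigma,\nu)=J_\Lambda(x)$.

If $\nu=0$, then $x\in\mathcal D$ and $S\neq\emptyset$, and every singular root is real exactly when $|S|=1$. By Proposition \ref{list}, we get a boundary point exactly when $|S|=1$ and $x$ is neither $d_1$ or $d_{n+1}$ in type $A$, nor $d_1$ in type $C$. This is (b).

If $\nu\ne0$, then $x\in\Psi$. The elements of $\mathsf A(x)$ are pairwise strongly orthogonal. Condition (a) asks for a positive root $\beta$, strongly orthogonal to $S$, with $\sca\beta x<0$. If $S\neq\mathsf A(x)$, any $\beta\in\mathsf A(x)\setminus S$ will do. If $S=\mathsf A(x)$, we must check that $\beta$ exists exactly when $x$ is exceptional.

For $x=e_i+e_{i+1}$, $0011$ and $0001$, we can take $\beta=e_{i-2}-e_{i+1}$, $1110$ and $1220$ respectively. Conversely, if $\beta$ exists, then $s_\beta x$ is a rival of $x$. So we need only consider the cases listed in Step 2.

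For $x=e_i-e_j$ with $j\le n$, the root $\beta$ has the form $e_k-e_i$ or $e_j\pm e_k$. Among these, only $e_j+e_{j+1}$ is orthogonal to $S$, and it is not strongly orthogonal to $\alpha_j$. For $x=1111$ or $1110$, the root $\beta$ must be $0110$ or $0121$ respectively. Both $\beta$ and the element of $S$ are then short, and two short roots of $F_4$ are never strongly orthogonal. \qed

\medskip
Together with Proposition \ref{boundary} and Theorem \ref{reduction}, this proves Theorem \ref{main}(b).

\section{Discontinuity of all bijections}\label{sec:none}

One might hope to remove the discontinuities by changing $\M$. We show that this cannot be done. Recall that $G$ and $G_0$ are isomorphic exactly when $\Sigma$ is empty \cite[\S3.2]{AA}.

\begin{theo}\label{none}
If $\Sigma\neq\emptyset$, no bijection $\Pi(G)\to\Pi(G_0)$ is continuous, and no injection $\Pi(G_0)\to\Pi(G)$ is continuous.
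\end{theo}

We use invariance of domain, the countable sum theorem for dimension, and two further facts from \cite[Chapters IV and VI]{HW}. A continuous map with countable fibres between compact metric spaces cannot lower dimension. A closed subset of dimension at most $d-2$ in a $d$-manifold is nowhere dense and separates no connected open set; in particular, every loop can be deformed off it.

\begin{proof}
The second assertion comes from the sequence used in \cite[\S3.2]{AA}. For regular $\nu$, the $I_0(1,\nu/n)$ converge to each of the infinitely many summands of $I_0(1,0)$. A sequence in $\Pi(G)$ has only finitely many limits, since they share an infinitesimal character.

Let $X\subset\Pi(G_0)$ be the open set where $\nu$ is regular. By Lemma \ref{limits}, it is the disjoint union of the connected $2r$-manifolds $(\ac)_{\mathrm{reg}}/W_\sigma$, $\sigma\in\widehat M/W$. These are complex algebraic varieties, so their fundamental groups are finitely generated. The same lemma shows that $\M^{-1}$ is continuous on $X$, and that
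\begin{equation}\label{sep}
\text{a sequence in $\Pi(G_0)$ with a limit in $X$ has no other limit.}
\end{equation}

Suppose $f:\Pi(G)\to\Pi(G_0)$ is a continuous bijection. Let $Y\subset\Pi(G)$ be the spherical block. By \S\ref{sec:top}, it is homeomorphic to $\ac/W\simeq\C^r$. Put $Z=Y\setminus f^{-1}(X)$. Composing $f$ with the continuous parameter maps the closed set $Z$ into the singular part of $\ac/W$, with countable fibres. So $\dim Z\le2r-2$, and $Y\setminus Z$ is connected. By invariance of domain, $f$ maps $Y\setminus Z$ homeomorphically onto a nonempty open subset $V$ of one component $U$ of $X$.

We claim that $V=U$. Let $X'$ be the union of the nonspherical components of $X$. By invariance of domain, $V'=U\cap f(\M^{-1}(X'))$ is open, and it is disjoint from $V$. The closed set $U\setminus(V\cup V')$ consists of images of representations with singular $\nu$. On each stratum where $L_\nu$ is a constant Levi subgroup other than $MA$, the map $\nu\mapsto J_\mu(\sigma,\nu)$ is continuous and locally injective. So $U\setminus(V\cup V')$ is covered by countably many compact sets of dimension at most $2r-2$. Thus $V\cup V'$ is connected, and $V'$ is empty.

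Now let $f(\pi)\in U$. By the subquotient theorem, $\pi$ is a limit of irreducible principal series $I(\sigma,\nu_n)$, with $\nu_n$ regular and $\nu_n\to\nu$. Their images eventually lie in $U$. Since $V'$ is empty, $\sigma$ is trivial. The sequence also converges to the spherical factor of $I(1,\nu)$, which must be $\pi$ by \eqref{sep}. So $\pi\in Y\setminus Z$, and the claim follows. In particular, the fundamental group of $Y\setminus Z$ is finitely generated.

On the other hand, if $I(1,\nu)$ is reducible, its spherical factor lies in $Z$, by Lemma \ref{limits}(a) and \eqref{sep}. Fix $\alpha\in\Sigma$. There are infinitely many values of $\sca\nu\alpha$ for which $I^{L_\alpha}(1,\nu)$ has a finite-dimensional factor, and $I(1,\nu)$ is then reducible. So $Z$ contains infinitely many distinct irreducible hypersurfaces $H_1,H_2,\dots$ of $Y\simeq\C^r$. Since loops can be deformed off $Z$, the fundamental group of $Y\setminus Z$ maps onto the first homology group of $Y\setminus(H_1\cup\dots\cup H_k)$, which is $\mathbb Z^k$. This holds for every $k$, a contradiction.
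\end{proof}

\end{document}
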